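\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\Fv}{\mathbf{F}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\nue}{\nu_{\mathrm{e}}}

\begin{document}
\title{\bf Generalized Kelvin-Voigt flows with a degenerate mixing length:
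a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amrouche, Berselli, Lewandowski and Nguyen proved that the 3D Navier-Stokes equations have a unique global regular-weak solution once the term $-\alpha\nabla\cdot(\ell D\vv_t)$ is added, where the mixing length $\ell$ vanishes like the distance to the wall. We give a short proof of this theorem. The underlying $H^{1/2}$ estimate is obtained by translating the field away from the wall and applying the ordinary Korn and trace inequalities. Existence, uniqueness and the energy equality then follow from a single contraction, with no Galerkin scheme and no compactness argument. The proof also covers eddy viscosities bounded by a multiple of $\sqrt\ell$, and an example shows that boundedness alone is not enough.
\end{abstract}

\section{Introduction}
This paper gives a short, self-contained proof of global well-posedness for the generalized Navier-Stokes-Voigt system
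\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\vv_t-\alpha\nabla\cdot(\ell D\vv_t)+(\vv\cdot\nabla)\vv-\nu\Delta\vv+\nabla p&=\fv &&\text{in } Q_T=(0,T)\times\Om,\\
\nabla\cdot\vv&=0&&\text{in } Q_T,\\
\vv&=0&&\text{on } (0,T)\times\Gamma,\\
\vv(0)&=\vv_0&&\text{in }\Om,
\end{aligned}\right.
\end{equation}
in which
\begin{itemize}
\item $\Om\subset\R^3$ is a bounded Lipschitz domain with boundary $\Gamma$, and $\rho(\x)=d(\x,\Gamma)$;
\item $\vv$ and $p$ are the mean velocity and pressure, and $D\vv=\frac12(\nabla\vv+\nabla\vv^T)$;
\item $\alpha$, $\nu$, $T$ are positive constants, and $\fv$ is the force;
\item $\ell=\ell(\x)$ is the Prandtl mixing length.
\end{itemize}
Our only hypothesis on $\ell$ is
\begin{equation}\label{eq:ell}
\ell\in L^\infty(\Om),\qquad \ell\ge c_0\,\rho\quad\text{in }\Om,\quad\text{for some }c_0>0.
\end{equation}

When $\ell$ is constant, \eqref{eq:system} is the Navier-Stokes-Voigt system of Oskolkov~\cite{Osk}, which Cao, Lunasin and Titi~\cite{CLT} related to turbulence models. Dispersive terms with a variable mixing length appear in the back-scatter model of Rong, Layton and Zhao~\cite{RLZ}; see also Pakzad and Siddiqua~\cite{PS}. System~\eqref{eq:system} itself is due to Amrouche, Berselli, Lewandowski and Nguyen~\cite{ABLN}. They take $\ell\in C^1(\overline\Om)$, positive in $\Om$, with $\ell\simeq\rho$ near $\Gamma$, which implies~\eqref{eq:ell}. Their main theorem \cite[Section~4.2]{ABLN} states that \eqref{eq:system} has a unique regular-weak solution and that this solution satisfies the energy equality. It is Theorem~\ref{thm:main} below.

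\medskip
The proof in~\cite{ABLN}, the only one we know of, has two parts. The first is an $H^{1/2}$ bound in terms of $\sqrt\ell D\vv$. It is derived from the space $H^{1/2}_{00}$ and its dual, a Korn inequality in negative norm, and interpolation of quotient spaces. The second is a Galerkin construction, followed by weak limits, the Aubin-Lions lemma, and separate arguments for the energy equality and for uniqueness. We replace both parts.

For the first, we translate the field inwards by a distance of order $s$ and apply the ordinary Korn inequality. Integration in $s$ produces the weight $\rho$, and the trace at $s=0$ produces the $H^{1/2}$ norm. For the second, we use the energy of the model as the scalar product. The Voigt term then becomes part of the time derivative, and \eqref{eq:system} turns into an abstract heat equation with a locally Lipschitz right-hand side. The contraction principle solves it.

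\medskip
The two a priori estimates, and the Gronwall argument that links them, are those of~\cite{ABLN}. The other tools also have a history. Inward translation combined with the trace method is a classical way to bound fractional norms by weighted norms of the \emph{full} gradient; see Jerison and Kenig~\cite[Section~4]{JK}. Weighted and fractional Korn inequalities are known on wide classes of domains~\cite{LG,ADDLO}. Our observation is that none of these is needed, because translations commute with $D$. The choice of scalar product is standard for implicit evolution equations~\cite[Chapter~V]{Sho}. The cut-off of the convective term is of the kind used by Caraballo, Real and Kloeden~\cite{CRK}, and the weighted norm in the contraction is Bielecki's.

\bigskip
\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the $H^{1/2}$ estimate, and Section~\ref{sec:wp} completes the proof of the main theorem. Section~\ref{sec:eddy}, which is not needed for that proof, adds a given eddy viscosity. The coupling with the turbulent kinetic energy, also studied in~\cite{ABLN}, is not considered here.

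\section{Functional setting and the $H^{1/2}$ estimate}\label{sec:setting}
\subsection{Spaces and classical inequalities}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Om)$, and $\|\cdot\|_p$, $\|\cdot\|_{s,2}$ for the norms of $L^p(\Om)$, $H^s(\Om)$. As in~\cite{ABLN}, $H^{1/2}(\Om)=[H^1(\Om),L^2(\Om)]_{1/2}$, the space $H^{-1/2}(\Om)$ is the dual of the closure of $\mathcal D(\Om)$ in $H^{1/2}(\Om)$, and
\begin{align*}
H&=\{\uv\in L^2(\Om)^3:\ \nabla\cdot\uv=0,\ \uv\cdot\mathbf n=0\text{ on }\Gamma\},\\
V&=H\cap H^1_0(\Om)^3,\qquad V_{1/2}=H\cap H^{1/2}(\Om)^3 .
\end{align*}
The space $V_{1/2}$ carries the norm $\|\cdot\|_{1/2,2}$, and $V$ the scalar product $(\uv,\wv)_V=(\nabla\uv,\nabla\wv)$.

We use the Sobolev embeddings $H^1(\Om)\hookrightarrow L^6(\Om)$ and $H^{1/2}(\Om)\hookrightarrow L^3(\Om)$, and two unweighted inequalities. The first is Korn's inequality~\cite{Nit},
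\begin{equation}\label{eq:korn}
\|\wv\|_{1,2}\le C\big(\|\wv\|+\|D\wv\|\big)\qquad\text{for all }\wv\in H^1(\Om)^3 .
\end{equation}
The second is the trace inequality~\cite[Chapter~1, Theorem~3.1]{LM}: for $\wv=\wv(s,\x)$ smooth on $[0,1]\times\overline\Om$,
\begin{equation}\label{eq:trace}
\|\wv(0)\|_{1/2,2}^2\le C\int_0^1\big(\|\wv(s)\|_{1,2}^2+\|\partial_s\wv(s)\|^2\big)\,ds .
\end{equation}

\subsection{The estimate by translation}
\begin{theorem}\label{thm:estimate}
There is a constant $C=C(\Om)$ such that, for all $\uv\in H^1(\Om)^3$,
\begin{equation}\label{eq:estimate}
\|\uv\|_{1/2,2}^2\le C\big(\|\uv\|^2+\|\sqrt\rho\,D\uv\|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
By density we may take $\uv\in\mathcal D(\R^3)^3$.

\medskip
{\sl Step 1. Localization.} Each point of $\overline\Om$ has an open neighbourhood $O$ for which there are $\ev\in\R^3$ and $c>0$ such that
\begin{equation}\label{eq:cone}
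\x+s\ev\in\Om\quad\text{and}\quad\rho(\x+s\ev)\ge cs\qquad\text{for all }\x\in O\cap\Om,\ s\in[0,1].
\end{equation}
At an interior point, take a small ball and $\ev=0$. Near a boundary point, $\Om$ is the region above the graph of an $L$-Lipschitz function, in suitable orthonormal coordinates. Take a small ball and $\ev=(0,0,r)$ with $r>0$ small; the ball of centre $\x+s\ev$ and radius $sr/(1+L)$ then stays above the graph. By a finite partition of unity, it suffices to bound $\|\chi\uv\|_{1/2,2}$ for $\chi\in\mathcal D(O)$.

\medskip
{\sl Step 2. Translation.} Put $\uv^s(\x)=\uv(\x+s\ev)$ and $\wv(s)=\chi\uv^s$. Then $\wv(0)=\chi\uv$, and
\[
D\wv=\chi\,(D\uv)^s+\operatorname{sym}(\uv^s\otimes\nabla\chi),\qquad
\partial_s\wv=(\ev\cdot\nabla)\wv-(\ev\cdot\nabla\chi)\,\uv^s .
\]
Apply \eqref{eq:korn} to $\wv(s)$ in the fixed domain $\Om$, and then use \eqref{eq:cone}:
\[
\|\wv(s)\|_{1,2}^2+\|\partial_s\wv(s)\|^2
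\le C\int_{O\cap\Om}\big(|\uv^s|^2+|(D\uv)^s|^2\big)
\le C\|\uv\|^2+C\int_{\Om\cap\{\rho\ge cs\}}|D\uv|^2 .
\]
Integrate over $s\in(0,1)$. Since $\int_0^1\mathbf 1_{\{\rho\ge cs\}}\,ds\le\rho/c$, the result follows from \eqref{eq:trace}.
\end{proof}

\subsection{The energy space}
By \eqref{eq:ell}, the fields $\uv\in H$ with $D\uv\in L^2_{\rm loc}$ and $\sqrt\ell D\uv\in L^2$ form a separable Hilbert space for
\[
(\uv,\wv)_X=(\uv,\wv)+\alpha(\ell D\uv,D\wv).
\]
Let $X$ be the closure of $V$ in this space. From \eqref{eq:ell} and Theorem~\ref{thm:estimate},
\begin{equation}\label{eq:emb}
V\hookrightarrow X\hookrightarrow V_{1/2}\hookrightarrow L^3(\Om)^3 .
\end{equation}
Hence, for $\uv,\wv,\bphi\in V$ and $\fv\in L^2(0,T;H^{-1/2}(\Om)^3)$,
\[
|((\uv\cdot\nabla)\wv,\bphi)|\le\|\uv\|_6\|\nabla\wv\|\,\|\bphi\|_3\le\beta\|\uv\|_V\|\wv\|_V\|\bphi\|_X,
\qquad
|\langle\fv,\bphi\rangle|\le C\|\fv\|_{-1/2,2}\|\bphi\|_X ,
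\]
for some $\beta>0$. The Riesz theorem therefore gives a bilinear map $B:V\times V\to X$ and a function $\Fv\in L^2(0,T;X)$ such that
\[
(B(\uv,\wv),\bphi)_X=((\uv\cdot\nabla)\wv,\bphi),\qquad(\Fv(t),\bphi)_X=\langle\fv(t),\bphi\rangle\qquad\text{for all }\bphi\in V.
\]
By the bound above and the usual cancellation in the convective term,
\begin{equation}\label{eq:B}
\|B(\uv,\wv)\|_X\le\beta\|\uv\|_V\|\wv\|_V,\qquad(B(\uv,\uv),\uv)_X=0 .
\end{equation}

\section{Well-posedness by contraction}\label{sec:wp}
\subsection{The linear problem}
The next lemma is the classical $L^2$ theory of the abstract heat equation. It uses only the fact that $V$ is continuously and densely embedded in $X$. We include its proof.

\begin{lemma}\label{lem:linear}
Let $\vv_0\in V$ and $\gv\in L^2(0,T;X)$. There is exactly one $\vv\in L^\infty(0,T;V)$ such that, for almost every $t$,
\begin{equation}\label{eq:linear}
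(\vv(t),\bphi)_X+\nu\int_0^t(\vv,\bphi)_V\,ds=(\vv_0,\bphi)_X+\int_0^t(\gv,\bphi)_X\,ds\qquad\text{for all }\bphi\in V.
\end{equation}
It belongs to $C([0,T];V)\cap W^{1,2}(0,T;X)$, satisfies $\vv(0)=\vv_0$, and for all $t\in[0,T]$
\begin{align}
\tfrac12\|\vv(t)\|_X^2+\nu\int_0^t\|\vv\|_V^2\,ds&=\tfrac12\|\vv_0\|_X^2+\int_0^t(\gv,\vv)_X\,ds,\label{eq:first}\\
\nu\|\vv(t)\|_V^2+\int_0^t\|\vv_t\|_X^2\,ds&\le\nu\|\vv_0\|_V^2+\int_0^t\|\gv\|_X^2\,ds.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The form $\nu(\cdot,\cdot)_V$ is densely defined, symmetric, positive and closed in $X$. By the spectral theorem \cite[Theorems~VIII.4 and~VIII.15]{RS}, we may identify $X$ isometrically with $L^2(\mu)$, for a finite measure $\mu$, in such a way that
\[
V=\{\uv\in L^2(\mu):\sqrt\lambda\,\uv\in L^2(\mu)\},\qquad\nu(\uv,\bphi)_V=\int\lambda\,\uv\bphi\,d\mu,
\]
where $\lambda>0$ is a measurable function. At $\mu$-almost every point, define
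\[
\vv(t)=e^{-\lambda t}\vv_0+\int_0^te^{-\lambda(t-s)}\gv(s)\,ds,\qquad\text{so that}\qquad\vv_t+\lambda\vv=\gv .
\]
Squaring this scalar equation and integrating in time gives
\[
\lambda\vv(t)^2+\int_0^t(\vv_t^2+\lambda^2\vv^2)\,ds=\lambda\vv_0^2+\int_0^t\gv^2\,ds .
\]
Integration in $\mu$ yields \eqref{eq:second} and $\vv\in W^{1,2}(0,T;X)$. The same identity bounds $\lambda\vv(t)^2$ by a fixed integrable function, so $\vv\in C([0,T];V)$ by dominated convergence. Multiplying the scalar equation by $\bphi$ or by $\vv$ and integrating gives \eqref{eq:linear} and \eqref{eq:first}.

If $\wv$ is the difference of two solutions, let $\zv(t)=\int_0^t\wv\,ds$. The choice $\bphi=\zv(t)$ in \eqref{eq:linear} gives $\frac12\frac d{dt}\|\zv\|_X^2+\nu\|\zv\|_V^2=0$. Thus $\zv=0$, and so $\wv=0$.
\end{proof}

\subsection{Regular-weak solutions}
The notion of solution is that of~\cite{ABLN}.

\begin{definition}\label{def:sol}
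A \emph{regular-weak solution} of \eqref{eq:system} is a field $\vv\in L^\infty(0,T;V)\cap W^{1,2}(0,T;V_{1/2})$ such that $\vv(t)\to\vv_0$ in $V_{1/2}$ as $t\to0^+$ and, for every $\bphi\in V$,
\begin{equation}\label{eq:weak}
\frac d{dt}\big[(\vv,\bphi)+\alpha(\ell D\vv,D\bphi)\big]+\nu(\nabla\vv,\nabla\bphi)+((\vv\cdot\nabla)\vv,\bphi)=\langle\fv,\bphi\rangle\quad\text{in }\mathcal D'(0,T).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ell}. For every $\vv_0\in V$ and $\fv\in L^2(0,T;H^{-1/2}(\Om)^3)$, system \eqref{eq:system} has exactly one regular-weak solution. For all $t\in[0,T]$ it satisfies
\begin{equation}\label{eq:energy}
E(t)+\nu\int_0^t\|\nabla\vv\|^2\,ds=E(0)+\int_0^t\langle\fv,\vv\rangle\,ds,
\end{equation}
where $E(t)=\frac12\big(\|\vv(t)\|^2+\alpha\|\sqrt\ell D\vv(t)\|^2\big)$. Moreover, $\vv\in C([0,T];V)\cap W^{1,2}(0,T;X)$.
\end{theorem}

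\begin{proof}
Let $\mathcal L(\gv)$ denote the solution given by Lemma~\ref{lem:linear}, with initial value $\vv_0$.

\medskip
{\sl Step 1. Reformulation.} We claim that the regular-weak solutions are exactly the fields $\vv\in L^\infty(0,T;V)$ such that
\begin{equation}\label{eq:fixed}
\vv=\mathcal L\big(\Fv-B(\vv,\vv)\big).
\end{equation}
A regular-weak solution is continuous in $V_{1/2}$ and bounded in $V$, hence weakly continuous in $V$ on $[0,T]$. We may therefore integrate \eqref{eq:weak} from $0$ to $t$, which gives \eqref{eq:fixed}. Conversely, if \eqref{eq:fixed} holds, Lemma~\ref{lem:linear} and \eqref{eq:emb} give the stated regularity and the initial value, and \eqref{eq:weak} is the derivative of \eqref{eq:linear}. In addition, \eqref{eq:first} is the energy equality \eqref{eq:energy}, by \eqref{eq:B}. It remains to show that \eqref{eq:fixed} has exactly one solution.

\medskip
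{\sl Step 2. Contraction.} For $R>0$, let $P_R\uv=\min(1,R/\|\uv\|_V)\,\uv$. This is the projection of $V$ onto its closed ball of radius $R$, so it is $1$-Lipschitz. By \eqref{eq:B}, the map $B_R(\uv)=B(P_R\uv,P_R\uv)$ satisfies
\[
\|B_R(\uv)-B_R(\wv)\|_X\le2\beta R\|\uv-\wv\|_V,\qquad
\|B_R(\uv)\|_X\le\beta\|\uv\|_V^2,\qquad(B_R(\uv),\uv)_X=0 .
\]
Define $\Phi_R(\uv)=\mathcal L(\Fv-B_R(\uv))$ on $L^\infty(0,T;V)$. Applying \eqref{eq:second} to a difference, we get
\[
\|\Phi_R(\uv)(t)-\Phi_R(\wv)(t)\|_V^2\le\kappa\int_0^t\|\uv-\wv\|_V^2\,ds,\qquad\kappa=4\beta^2R^2/\nu .
\]
Hence $\Phi_R$ is a contraction, of ratio $1/\sqrt2$, for the equivalent norm $\operatorname*{ess\,sup}_te^{-\kappa t}\|\uv(t)\|_V$, and it has a unique fixed point. Two solutions of \eqref{eq:fixed} are both fixed points of $\Phi_R$ when $R$ is large, so they coincide.

\medskip
{\sl Step 3. Removal of the cut-off.} Let $\vv$ be the fixed point of $\Phi_R$. The term $B_R(\vv)$ drops out of \eqref{eq:first}, and $(\Fv,\vv)_X\le\frac\nu2\|\vv\|_V^2+C\|\Fv\|_X^2$. Thus $\int_0^T\|\vv\|_V^2\,ds\le K$, with $K$ independent of $R$. Next, \eqref{eq:second} gives
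\[
\nu\|\vv(t)\|_V^2\le G+2\beta^2\int_0^t\|\vv\|_V^2\,\|\vv\|_V^2\,ds,\qquad G=\nu\|\vv_0\|_V^2+2\int_0^T\|\Fv\|_X^2\,ds .
\]
By Gronwall's lemma, $\|\vv(t)\|_V^2\le R_0^2:=(G/\nu)\exp(2\beta^2K/\nu)$ on $[0,T]$, and $R_0$ does not depend on $R$. For $R>R_0$ we have $B_R(\vv)=B(\vv,\vv)$, so $\vv$ solves \eqref{eq:fixed}.
\end{proof}

\begin{remark}
Definition~\ref{def:sol} does not require $\sqrt\ell D\vv_t\in L^2(Q_T)$. Step~1 shows that every regular-weak solution has this property, and uniqueness is proved without assuming it.
\end{remark}

\section{The model with an eddy viscosity}\label{sec:eddy}
We now add $-\nabla\cdot(\nue D\vv)$ to the first equation of \eqref{eq:system}, that is, $(\nue D\vv,D\bphi)$ to the left-hand side of \eqref{eq:weak}. Here $\nue=\nue(t,\x)$ is a given measurable function.

\subsection{Well-posedness and strong convergence}
Suppose that, for some constant $M$,
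\begin{equation}\label{eq:nue}
0\le\nue\le M\sqrt\ell\qquad\text{a.e. in }Q_T .
\end{equation}
This includes the truncated law $\nue=\ell\min(N,\sqrt{|k|})$ of \cite[Section~5.2]{ABLN}, for any measurable $k$.

\begin{theorem}\label{thm:eddy}
Under \eqref{eq:nue}, Theorem~\ref{thm:main} remains true, with $\int_0^t\|\sqrt{\nue}D\vv\|^2ds$ added to the left-hand side of \eqref{eq:energy}. The bound for $\vv$ in $C([0,T];V)$ depends on $\nue$ only through $M$.
\end{theorem}

\begin{proof}
Define $S(t):V\to X$ by $(S(t)\uv,\bphi)_X=(\nue(t)D\uv,D\bphi)$. With $m=M/\sqrt\alpha$,
\[
\|S\uv\|_X\le\alpha^{-1/2}\|\ell^{-1/2}\nue D\uv\|\le m\|\uv\|_V,\qquad(S\uv,\uv)_X=\|\sqrt{\nue}D\uv\|^2\ge0 .
\]
Add $S\uv$ to $B(\uv,\uv)$ and to $B_R(\uv)$ in the preceding proof. In Step~1 this produces the new term in the energy equality. In Step~2 the Lipschitz constant becomes $2\beta R+m$. In Step~3 the constant $K$ is unchanged, and the exponent in $R_0^2$ becomes $4(\beta^2K+m^2T)/\nu$.
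\end{proof}

For such viscosities, the compactness lemma of \cite[Section~5.1]{ABLN} holds with strong convergence.

\begin{corollary}
Let $\nue^n$ satisfy \eqref{eq:nue} with a fixed $M$, and let $\nue^n\to\nue$ a.e. Then the solutions with data $(\vv_0,\fv)$ satisfy $\vv^n\to\vv$ in $C([0,T];V)\cap W^{1,2}(0,T;V_{1/2})$, and $\nue^n|D\vv^n|^2\to\nue|D\vv|^2$ in $L^1(Q_T)$.
\end{corollary}

\begin{proof}
The solutions are uniformly bounded in $C([0,T];V)$. The field $\wv=\vv^n-\vv$ solves \eqref{eq:linear} with zero initial value and $\gv=B(\vv,\vv)-B(\vv^n,\vv^n)-S^n\wv-(S^n-S)\vv$. By \eqref{eq:second},
\[
\nu\|\wv(t)\|_V^2+\int_0^t\|\wv_t\|_X^2\,ds\le C\int_0^t\|\wv\|_V^2\,ds+C\int_{Q_T}\frac{|\nue^n-\nue|^2}{\ell}\,|D\vv|^2 .
\]
The last integral tends to $0$ by dominated convergence, and Gronwall's lemma gives the first claim. It follows that $\sqrt{\nue^n}D\vv^n\to\sqrt{\nue}D\vv$ in $L^2(Q_T)$, which gives the second.
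\end{proof}

\subsection{Bounded viscosities: a counterexample}
The remark closing Section~4 of the arXiv version of~\cite{ABLN} asserts, without proof, that the main theorem extends to every bounded $\nue\ge0$. Some restriction such as \eqref{eq:nue} is in fact needed.

\begin{proposition}
Let $\Om$ be the unit ball, $\ell=(1-|\x|^2)/2$ and $T=2\pi$. There are $\vv_0\in V$, $\fv\in L^\infty(Q_T)^3$ and $0\le\nue\in L^\infty(Q_T)$ for which no regular-weak solution exists.
\end{proposition}

\begin{proof}
{\sl Step 1. An explicit solution.} Fix a nonzero $\psi\in\mathcal D((1,2))$ with $|\psi'|\le\frac12$. Put $\av(\x)=(-x_2,x_1,0)$ and
\[
h(t,y)=y+\sum_{j\ge2}2^{-j}\psi(2^jy)\sin(2^jt),\qquad\vv(t,\x)=h(t,\ell(\x))\,\av(\x).
\]
The terms of the sum have disjoint supports in $y$. Hence $h_t$ is bounded, $\frac12\le h_y\le\frac32$, and $|yh_{yt}|\le1$. Since $D\av=0$ and $\av\cdot\nabla\ell=0$, the field $\vv$ is Lipschitz, takes values in $V$, and satisfies $D\vv=h_yA$, where $A=D(\ell\av)$ is smooth. With $\Lambda=\alpha+3\nu$, set
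\[
\nue=\frac{\Lambda-\alpha\ell h_{yt}}{h_y}-2\nu,\qquad\fv=\vv_t+(\vv\cdot\nabla)\vv-\Lambda\nabla\cdot A,\qquad\vv_0=\ell\av .
\]
Then $\nue$ and $\fv$ are bounded, $\nue\ge0$, and $\alpha\ell D\vv_t+(2\nu+\nue)D\vv=\Lambda A$. As $(\nabla\vv,\nabla\bphi)=2(D\vv,D\bphi)$ for $\bphi\in V$, the field $\vv$ satisfies the weak equation, with $\vv(0)=\vv_0$.

\medskip
{\sl Step 2. Any regular-weak solution $\tilde\vv$ equals $\vv$.} The difference $\wv=\vv-\tilde\vv$ lies in $L^2(0,T;V)$, and the equation gives $\wv_t\in L^2(0,T;V')$ for the triple $V\subset X\subset V'$. In this situation $\wv\in C([0,T];X)$ and $\frac12\frac d{dt}\|\wv\|_X^2=\langle\wv_t,\wv\rangle$ \cite[Chapter~III, Lemma~1.2]{Tem}. Therefore
\[
\tfrac12\tfrac d{dt}\|\wv\|_X^2\le-((\wv\cdot\nabla)\vv,\wv)\le\|\nabla\vv\|_\infty\|\wv\|_X^2 ,
\]
and $\wv=0$ because $\wv(0)=0$.

\medskip
{\sl Step 3. The field $\vv$ is not regular-weak.} We have $\vv_t=\sum_j\cos(2^jt)\,\uv_j$, with $\uv_j=\psi(2^j\ell)\av$. If $\vv_t$ were in $L^2(0,T;V_{1/2})$, Bessel's inequality would give $\|\uv_j\|_{1/2,2}\to0$. But $\uv_j$ is supported in a shell of thickness comparable to $2^{-j}$, and direct computation gives $\|\uv_j\|_{1,2}\ge c\,2^{j/2}$ and $\|\uv_j\|_{2,2}\le C\,2^{3j/2}$. The interpolation inequality $\|\uv_j\|_{1,2}^3\le C\|\uv_j\|_{1/2,2}^2\|\uv_j\|_{2,2}$ then bounds $\|\uv_j\|_{1/2,2}$ away from $0$, a contradiction.
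\end{proof}

\begin{thebibliography}{99}
\bibitem{ADDLO} G.~Acosta, I.~Drelichman, R.~Dur\'an, F.~L\'opez-Garc\'ia and I.~Ojea, The fractional Korn inequality on uniform domains and new Korn inequalities for truncated seminorms, arXiv:2601.08096.

\bibitem{ABLN} C.~Amrouche, L.~C.~Berselli, R.~Lewandowski and D.~D.~Nguyen, Turbulent flows as generalized Kelvin-Voigt materials: modeling and analysis, arXiv:1907.09191 (2019); \emph{Nonlinear Anal.} 196 (2020), 111790. Section numbers refer to the arXiv version.

\bibitem{CLT} Y.~Cao, E.~M.~Lunasin and E.~S.~Titi, Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models, \emph{Commun. Math. Sci.} 4 (2006), 823--848.

\bibitem{CRK} T.~Caraballo, J.~Real and P.~E.~Kloeden, Unique strong solutions and $V$-attractors of a three dimensional system of globally modified Navier-Stokes equations, \emph{Adv. Nonlinear Stud.} 6 (2006), 411--436.

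\bibitem{JK} D.~Jerison and C.~E.~Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{LG} F.~L\'opez-Garc\'ia, Weighted Korn inequality on John domains, arXiv:1612.04445.

\bibitem{Nit} J.~A.~Nitsche, On Korn's second inequality, \emph{RAIRO Anal. Num\'er.} 15 (1981), 237--248.

\bibitem{Osk} A.~P.~Oskolkov, The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers, \emph{Zap. Nauchn. Sem. LOMI} 38 (1973), 98--136.

\bibitem{PS} A.~Pakzad and F.~Siddiqua, Statistics in a backscatter eddy viscosity turbulence model, arXiv:2412.19476.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

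\bibitem{RLZ} Y.~Rong, W.~Layton and H.~Zhao, Extension of a simplified Baldwin-Lomax model to non-equilibrium turbulence: model, analysis and algorithms, \emph{Numer. Methods Partial Differential Equations} 35 (2019).

\bibitem{Sho} R.~E.~Showalter, \emph{Hilbert Space Methods for Partial Differential Equations}, Pitman, 1977.

\bibitem{Tem} R.~Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.
\end{thebibliography}
\end{document}
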